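\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Operators on subquotients of the Gowers--Maurey space]
{Strictly singular operators beyond the reach of Lomonosov's theorem exist on every subquotient of the Gowers--Maurey space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract}
On every infinite dimensional quotient of a subspace of the Gowers--Maurey space we construct a strictly singular operator which no chain of commuting non-scalar operators joins to a compact operator. Each of these spaces also has $2^{\mathfrak c}$ closed operator ideals.

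\section{Introduction}\label{sec1}

The space $GM$ of W.T.~Gowers and B.~Maurey \cite{GM} is reflexive and hereditarily indecomposable. Each operator on it is the sum of a scalar operator and a {\em strictly singular} one, that is, an operator which is bounded below on no infinite dimensional subspace. Gowers and Maurey asked whether the second summand has to be compact. Gowers \cite{G} found a strictly singular non-compact operator from a certain subspace of $GM$ into $GM$. G.~Androulakis and Th.~Schlumprecht \cite{AS} then settled the question by constructing such an operator on the whole space. A space on which every operator is scalar plus compact was built later by S.A.~Argyros and R.G.~Haydon \cite{AH}.

One motive for the question is the theorem of V.I.~Lomonosov \cite{L}: an operator on a complex Banach space has a non-trivial invariant subspace if it commutes with a non-scalar operator which in turn commutes with a non-zero compact operator. Androulakis and Schlumprecht observed that this theorem would still cover all operators on $GM$ if every strictly singular one had a compact power. They conjectured that this is not so.

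We show that no argument by commutation with compact operators covers all operators on $GM$, and that passing to a subspace or a quotient does not help. A {\em subquotient} of $X$ is a space $V/W$, where $W\subset V\subset X$ are closed subspaces. The scalar field $\F$ may be $\mathbb R$ or $\mathbb C$.

\begin{thm}\label{thm1}
Let $Y$ be an infinite dimensional subquotient of $GM$. There is a strictly singular operator $T\colon Y\to Y$ such that
\begin{itemize}
\item[a)] no non-zero compact operator commutes with $T$;
\item[b)] every non-scalar operator which commutes with $T$ has the same commutant as $T$.
\end{itemize}
\end{thm}

Thus, if $T=T_1,T_2,\dots,T_n$ are non-scalar operators and each commutes with the next, none of them is compact. Lomonosov's theorem asks for such a chain with $n=3$ and $T_3$ compact. Moreover $p(T)$ is non-compact for every non-zero polynomial $p$, which for $Y=GM$ includes the conjecture of \cite{AS}. We have not found in the literature even the existence of a strictly singular non-compact operator on every subspace of $GM$.

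On Hilbert space, an operator outside the scope of Lomonosov's theorem was found in \cite{HNRR}, and one with property b) in \cite{ABKM}. Strictly singular operators which are not polynomially compact are known on the block subspaces of a different hereditarily indecomposable space \cite{AM}.

Theorem \ref{thm1} does not solve the invariant subspace problem for $GM$, which we have been unable to decide. Our operator does have invariant subspaces: the closure of its range is a hyperplane.

The space $GM$ is modelled on the space $S$ of Schlumprecht \cite{S}. The number of closed two-sided operator ideals on these two spaces was left open in \cite{AS}. A.~Manoussakis and A.~Pelczar-Barwacz \cite{MP2} proved that it is $2^{\mathfrak c}$ for $S$. Their way of separating ideals, applied to the system constructed here, gives the second result.

\begin{thm}\label{thm2}
Let $Y$ be an infinite dimensional subquotient of $GM$ or of $S$. Then exactly $2^{\mathfrak c}$ closed ideals lie between the compact and the strictly singular operators on $Y$. Moreover, Theorem \ref{thm1} holds with $S$ in place of $GM$.
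\end{thm}

Both theorems come from one biorthogonal system, indexed by the dyadic tree, in which sums of vectors and sums of functionals satisfy matching estimates. Section \ref{sec2} derives the theorems from such a system and Section \ref{sec3} constructs it. Its members are repeated averages along finite trees, as in \cite{AS}, but with branching numbers that repeat periodically. This arrangement goes back to the yardstick vectors of D.~Kutzarova and P.-K.~Lin \cite{KL}; see \cite{BS}, \cite{KMP} and \cite{MP1} for related constructions of operators. The lifting of $\ell_1$-averages from a quotient follows an idea of V.~Ferenczi \cite{F}. For b) we borrow the device of joining Jordan chains from the recent solution of the invariant subspace problem on Hilbert space by Claude (Anthropic), as presented by C.~Badea \cite[Lemma 2.4]{B}.

We close the introduction with some notation and the definition of $S$. Let $c_{00}$ be the space of finitely supported scalar sequences, with unit vectors $(e_i)$. For an interval $E\subset\N$, possibly empty, $Ex$ is the restriction of $x$ to $E$. We write $E<F$ if every element of $E$ is smaller than every element of $F$. Vectors or functionals are {\em successive} if their supports are ordered in this way. Given a norm on $c_{00}$, put
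$$[x]_n=\sup\Big\{\sum_{i=1}^n\|E_ix\| : E_1<\dots<E_n \text{ intervals}\Big\}.$$
Let $f(x)=\log_2(x+1)$. On $[1,\infty)$ the function $f$ is submultiplicative, and $x/f(x)$ is increasing and concave \cite{S}. The space $S$ is the completion of $c_{00}$ under the norm determined by
$$\|x\|=\|x\|_{\ell_\infty}\vee\sup_{n\ge2}\frac{[x]_n}{f(n)}.$$
The norm of $GM$ is described in Section \ref{sec3}.

\section{A sufficient condition for the existence of the operators}\label{sec2}

Let $\D$ be the set of finite sequences of zeros and ones. For $s\in\D$ let $|s|$ be its length and $\rho(s)$ the number of its ones. We write $u\succeq s$ if $u$ extends $s$ or equals $s$. A set $P\subset\N$ is identified with its indicator sequence, and $P|l\in\D$ consists of the first $l$ terms.

\begin{defn}
A biorthogonal system $(x_s,x_s^*)_{s\in\D}$ in a Banach space $Y$ is a {\em dyadic system} if there are a constant $C$ and integers $N_t\ge4^t$, with $N_0=1$, such that
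\begin{equation}\label{dy}
\Big\|\sum_{u\in F}\theta_ux_u\Big\|\le C\,2^{-\rho(s)}N_{|s|}
\qquad\text{and}\qquad
\Big\|\sum_{u\in F}\theta_ux^*_u\Big\|\le C\,2^{\rho(s)}
\end{equation}
whenever $s\in\D$, $F\subset\{u:u\succeq s\}$, $\#F\le N_{|s|}$ and $|\theta_u|\le1$.
\end{defn}

\begin{pro}\label{crit}
Let $Y$ be a separable reflexive space with a dyadic system. Then there is a strictly singular operator $T$ on $Y$ with properties {\rm a)} and {\rm b)} of Theorem \ref{thm1}, and exactly $2^{\mathfrak c}$ closed ideals lie between the compact and the strictly singular operators on $Y$.
\end{pro}

Fix such a space and such a system for the rest of the section. Taking $s=\emptyset$ gives $\|x_u\|,\|x_u^*\|\le C$. Let $y$ and $y^*$ have norm at most one, and let $t=|s|$. By (\ref{dy}), fewer than $N_t$ sequences $u\succeq s$ satisfy $|y^*(x_u)|>C2^{-\rho(s)}$, and fewer than $N_t$ satisfy $|x_u^*(y)|>C2^{-t}$. In particular $(x_{P|l})_l$ and $(x^*_{P|l})_l$ are weakly null for every infinite set $P$.

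\begin{lem}\label{basic}
Let $P$ and $Q=\{q_1<q_2<\cdots\}$ be infinite sets with $\rho(P|q_i)\le i/2$ for all $i$. Let $l_1<l_2<\cdots$ satisfy $l_k\ge q_k$. Then
$$Uy=\sum_k x^*_{P|l_k}(y)\,x_{Q|l_k}$$
defines a strictly singular operator with $\|U\|\le 9C^2$. For each $\e>0$ there is an $M$ such that
\begin{equation}\label{sup}
\|Uy\|\le\e\|y\|+M\sup_k|x^*_{P|l_k}(y)|\qquad(y\in Y).
\end{equation}
\end{lem}

\begin{proof}
Let $\|y^*\|\le1$, and for $i\ge 1$ put
$$F_i=\{k: C2^{-i}<|y^*(x_{Q|l_k})|\le C2^{1-i}\}.$$
If $k\ge i$ then $l_k\ge q_i$. Since $\rho(Q|q_i)=i$, fewer than $N_{q_i}$ such $k$ lie in $F_i$. Apply the second inequality of (\ref{dy}), with $s=P|q_i$, to these indices, and estimate the others one by one. This gives
$$\sum_{k\in F_i}|x^*_{P|l_k}(y)|\le\min\Big\{C(i+2^{i/2})\|y\|,\ (i+N_{q_i})\sup_k|x^*_{P|l_k}(y)|\Big\}.$$
The first bound yields
$$\sum_k|x^*_{P|l_k}(y)|\,|y^*(x_{Q|l_k})|\le 2C^2\sum_i2^{-i}(i+2^{i/2})\|y\|\le9C^2\|y\|.$$
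As $Y$ is reflexive, the series defining $Uy$ converges, and $\|U\|\le 9C^2$. Using the second bound for finitely many $i$ and the first for the rest, we get (\ref{sup}). By (\ref{sup}), a closed subspace on which $U$ is bounded below embeds into $c_0$. Being reflexive, it is finite dimensional.
\end{proof}

The operator $T$ will be a compact perturbation of a sum of operators of this kind. For $d\ge2$ let $a_0,\dots,a_{d^2-1}$ be the unit vectors of $\F^{d^2}$. Define a matrix $\Delta_d$ by
$$\Delta_da_i=2^{-d}a_{i+1}\quad(i<d-1),\qquad \Delta_da_i=0\quad(i\ge d-1).$$
The next lemma is proved at the end of the section.

\begin{lem}\label{matrix}
For $d\ge2$ and $\gamma>0$ there are a number $\eta>0$ and a nilpotent matrix $A$ with cyclic vector $a_0$ such that all entries of $A-\Delta_d$ and of $\eta^{-1}A^d-\Delta_d$ have modulus at most $\gamma$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{crit}]
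{\em Step 1: a fundamental and total system.}
Fix dense sequences $(y_n)$ in $Y$ and $(y_n^*)$ in $Y^*$, and a sequence $(d_p)_{p\ge1}$ of integers $\ge2$ in which each such integer occurs infinitely often. Let $B_j=2^j\N$. Choose $l_1<l_2<\cdots$ with $l_p\ge2^{d_p}p$, and put
$$a_{p,i}=x_s,\quad a^*_{p,i}=x^*_s,\qquad\text{where } s=B_{d_p-1-i}|l_p,\quad 0\le i<d_p.$$
These sequences $s$ are pairwise distinct. By weak nullity we can take $l_p$ so large that
$$\sum_{i<d_p}\big(|a^*_{p,i}(y_n)|+|y_n^*(a_{p,i})|\big)\le2^{-p}\qquad(n\le p).$$
Let $Z$ and $Z'$ be the linear spans of the elements
$$y_n-\sum_{p,i}a^*_{p,i}(y_n)a_{p,i}\qquad\text{and}\qquad y^*_n-\sum_{p,i}y_n^*(a_{p,i})a^*_{p,i},$$
respectively. The $a^*_{p,i}$ vanish on $Z$, and $Z'$ vanishes on the $a_{p,i}$. It follows that $Z$ and $Z'$ separate each other's points. Together with the $a_{p,i}$, the space $Z$ spans a dense subspace. Infinitely many $x_s^*$ vanish on all the $a_{p,i}$, so $Z$ is infinite dimensional. Markushevich's biorthogonalization procedure now gives biorthogonal sequences spanning $Z$ and $Z'$. Label their terms $a_{p,i}$ and $a^*_{p,i}$, where $p\ge1$ and $d_p\le i<d_p^2$.

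The enlarged system is biorthogonal, its vectors span a dense subspace, and its functionals separate points. Let $E_p$ be the span of $(a_{p,i})_{i<d_p^2}$ and let $\Pi_p=\sum_{i<d_p^2}a^*_{p,i}\otimes a_{p,i}$. We identify operators on $E_p$ with their matrices in this basis.

\medskip
{\em Step 2: the operator.} Put
$$T_0=\sum_{d\ge2}2^{-d}\sum_{i=0}^{d-2}\ \sum_{p:\,d_p=d}a^*_{p,i}\otimes a_{p,i+1}.$$
Lemma \ref{basic} applies to each innermost sum, with $P=B_{d-1-i}$ and $Q=B_{d-2-i}$. Hence the outer series converges in norm and $T_0$ is strictly singular. It acts on $E_p$ as $\Delta_{d_p}$. Let
$$n_1=0,\quad n_{p+1}=n_p+d_p^2,\quad \kappa_p=\sum_{i,j<d_p^2}\|a_{p,i}\|\,\|a^*_{p,j}\|,\quad \gamma_p=2^{-n_{p+1}}/\kappa_p.$$
Take $A_p$ and $\eta_p$ from Lemma \ref{matrix}, for $d_p$ and $\gamma_p$. Let $\varphi_p(y)$ be the last coordinate of $\Pi_py$ in the basis $(A_p^ia_{p,0})_{i<d_p^2}$. Define
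$$T=T_0+\sum_p(A_p-\Delta_{d_p})\Pi_p+\sum_p\lambda_p\,\varphi_p\otimes a_{p+1,0},$$
where $0<\lambda_p\le2^{-p}/\|\varphi_p\|$. Both series converge absolutely, so $T-T_0$ is compact and $T$ is strictly singular. The vectors $v_n=T^na_{1,0}$, $n\ge0$, satisfy
$$v_{n_p+i}=\lambda_1\cdots\lambda_{p-1}A_p^ia_{p,0}\qquad(0\le i<d_p^2).$$
So they span a dense subspace, and they have biorthogonal functionals $v_n^*$ which separate points.

For $m<d_p^2$ the product $\|v_{n_p}\|\,\|v^*_{n_p+m}\|$ does not depend on the $\lambda$'s. We can therefore fix, before the $\lambda$'s, an increasing sequence $c_m\ge1$ such that $\inf_n\|v_n\|\,\|v^*_{n+m}\|\le c_m$. We then choose the $\lambda_p$ to decrease so quickly that
\begin{equation}\label{tail}
\sum_{l\ge N}c_l\|v_l\|\le(Nc_N)^{-N}\qquad\text{for }N=n_2,n_3,\dots.
\end{equation}

\medskip
{\em Step 3: the commutant of $T$.} Let $H$ commute with $T$ and put $h_m=v_m^*(Hv_0)$. Then $v_l^*(Hv_n)$ equals $h_{l-n}$ for $l\ge n$ and vanishes for $l<n$. Thus $H$ multiplies the formal series $\sum_n v_n^*(y)z^n$ by $h(z)=\sum_m h_mz^m$. Consequently the commutant of $T$ is commutative and its non-zero members are injective. Also $|h_m|\le c_m\|H\|$, so by (\ref{tail}) we have $Hv_n=\sum_mh_mv_{n+m}$ with absolute convergence.

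Suppose that $H\ne0$, and let $k$ be the least index with $h_k\ne0$. Fix $d>k+1$ and let $p\to\infty$ with $d_p=d$. Then $A_p\to\Delta_d$, and
$$a^*_{p,k}(Ha_{p,0})=a^*_{p,k}(h(A_p)a_{p,0})\longrightarrow 2^{-dk}h_k\neq0.$$
Since these $a_{p,0}$ tend weakly to zero and $\|a_{p,k}^*\|\le C$, the operator $H$ is not compact. This proves a).

We also claim that
\begin{equation}\label{range}
v_l\in\overline{HY}\qquad\text{for all }l\ge k.
\end{equation}
Let $\varphi$ be a functional of norm one which vanishes on $HY$. Put $b=\|H\|/|h_k|$ and let $N=n_p>k$. For $k\le l<N$, the equation $\varphi(Hv_{l-k})=0$ and (\ref{tail}) give
$$|\varphi(v_l)|\le bc_N\sum_{l<l'<N}|\varphi(v_{l'})|+b(Nc_N)^{-N}.$$
By backward induction, $|\varphi(v_l)|\le b(1+bc_N)^N(Nc_N)^{-N}$. This tends to zero as $p\to\infty$, and (\ref{range}) follows.

\medskip
{\em Step 4: proof of {\rm b)}.} Let $H$ be non-scalar and commute with $T$, and let $R$ commute with $H$. Since the commutant of $T$ is commutative, we need only show that $RT=TR$. Subtracting a scalar from $H$, we may assume that $k\ge1$.

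Let $j=\lfloor n/k\rfloor$. By (\ref{range}) applied to $H^j$, the vector $v_n$ lies in $\overline{H^jY}$, and hence so does $Rv_n$. Therefore $v_l^*(HRv_n)=0$ for $l<(j+1)k$, and in particular for $l<n$. As $H$ is injective, it suffices to show that $HR$ commutes with $T$. Replacing $R$ by $HR$, we may thus assume that $R$ is lower triangular with respect to $(v_n)$. The matrices of lower triangular operators multiply in the usual way, with finite sums.

Put $r_m(n)=v^*_{n+m}(Rv_n)$. We must show that each $r_m$ is constant. Suppose not, and let $\delta$ be the least index for which $r_\delta$ is not constant. Subtracting a polynomial in $T$ from $R$, we may assume that $r_m=0$ for $m<\delta$. The equation $RH=HR$ reads
$$\sum_{l=k}^{k+m}h_l\big(r_{k+m-l}(n+l)-r_{k+m-l}(n)\big)=0\qquad(m,n\ge0).$$
For $m=\delta$ it says that $r_\delta$ has period $k$. By induction on $m$ it also gives $r_m(n)=O(n^m)$ as $n\to\infty$.

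Fix a multiple $d$ of $k$ with $d>\delta+k$, and write $\Delta=\Delta_d$. We have $h(z)^{d/k}=z^dw(z)$ with $w(0)\ne0$. Let $p\to\infty$ through indices for which $d_p=d$ and $n_p$ is constant modulo $k$. By triangularity, $R_p=\Pi_pR|_{E_p}$ commutes with $h(A_p)$, and hence with
$$\eta_p^{-1}A_p^d\,w(A_p)=\Delta w(\Delta)+O(\gamma_p).$$
The entries of $R_p$ are at most $\kappa_p\|R\|$ in modulus, and $\gamma_p\kappa_p\to0$. So the commutator of $R_p$ and $\Delta w(\Delta)$ tends to zero. The upper left $d\times d$ corners of the $R_p$ have entries bounded by $C^2\|R\|$, so we may assume that they converge to a matrix $\tilde R$. Since $\Delta$ vanishes outside this corner, we now regard it as a $d\times d$ matrix. Then $\tilde R$ commutes with $\Delta w(\Delta)$. The series $zw(z)$ has an inverse under composition, so $\Delta$ is a polynomial in $\Delta w(\Delta)$. Hence $\tilde R\Delta=\Delta\tilde R$.

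For $0\le i<k$ we have
$$R_pA_p^ia_{p,0}=\sum_{\delta\le m<d^2-i}r_m(n_p+i)A_p^{i+m}a_{p,0}.$$
Replacing $A_p$ by $\Delta_d$ changes the coordinates of the left side by $O(\gamma_p\kappa_p)$ and those of the right side by $O(\gamma_pn_p^{d^2})$. Both errors tend to zero. So, in the basis $(\Delta^ja_0)_{j<d}$, the coefficient of $\Delta^{i+\delta}a_0$ in $\tilde R\Delta^ia_0$ is $r_\delta(n_p+i)$, a number which does not depend on $p$. Since $\tilde R\Delta^ia_0=\Delta^i\tilde Ra_0$, it does not depend on $i$ either. Thus the $k$-periodic function $r_\delta$ is constant, a contradiction.

\medskip
{\em Step 5: the ideals.} Here we follow \cite[Section 2]{MP2}. Take a family of continuum many infinite subsets of $\N$ with pairwise finite intersections. For $\alpha$ in this family let $P_\alpha$ be the set of even integers in $\bigcup_{n\in\alpha}(n!,(n+1)!]$. Then $\rho(P_\alpha|t)\le t/2$. Taking $t=(n+1)!$ with $n\in\alpha\setminus\beta$, we see that
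\begin{equation}\label{apart}
\sup_t\big(\rho(P_\alpha|t)-\rho(P_\beta|t)\big)=\infty\qquad(\alpha\ne\beta).
\end{equation}
By Lemma \ref{basic}, $U_\alpha=\sum_{l\ge1}x^*_{P_\alpha|l}\otimes x_{\N|l}$ is strictly singular. Let $\mathcal I_\alpha$ be the set of operators $U$ such that $\lim_l\|URx_{P_\alpha|l}\|=0$ for every operator $R$. This is a closed ideal. It contains the compact operators and does not contain $U_\alpha$.

We claim that $U_\beta\in\mathcal I_\alpha$ for $\beta\ne\alpha$. Otherwise (\ref{sup}) gives an operator $R$, a number $c>0$, and integers $l_1<l_2<\cdots$ and $m_k$ such that $|x^*_{P_\beta|m_k}(Rx_{P_\alpha|l_k})|\ge c$. By weak nullity $m_k\to\infty$, so we may assume that $(m_k)$ is strictly increasing. Given $t$, take a set $F$ of $N_t$ indices with $l_k,m_k\ge t$. Averaging over signs $\e_k=\pm1$, we get for suitable unimodular $\theta_k$
\begin{align*}
cN_t&\le\operatorname{Ave}_\e\Big(\sum_{k\in F}\e_k\theta_kx^*_{P_\beta|m_k}\Big)\Big(R\sum_{k\in F}\e_kx_{P_\alpha|l_k}\Big)\\
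&\le C^2\|R\|\,2^{\rho(P_\beta|t)-\rho(P_\alpha|t)}N_t .
\end{align*}
This contradicts (\ref{apart}) and proves the claim. Hence different sets of operators $U_\beta$, together with the compact operators, generate different closed ideals. This gives $2^{\mathfrak c}$ ideals. There cannot be more, since there are only continuum many operators on $Y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{matrix}]
Let $I$ be the ideal generated by $y-x$ in the algebra $\F[x,y]/(x^d,y^d)$, which has dimension $d^2$. The quotient by $I$ is $\F[x]/(x^d)$. So the elements $a_i=2^{di}x^i$, $i<d$, span a complement of $I$. Choose a basis $(b_i)_{d\le i<d^2}$ of $I$ consisting of homogeneous elements, and put $a_i=M^{\deg b_i}b_i$ for $i\ge d$.

Multiplication by $x$ and multiplication by $y$ preserve $I$, raise degrees by one, and agree modulo $I$. Hence both of their matrices in the basis $(a_i)$ tend to $\Delta_d$ as $M\to\infty$. Fix $M$ so that their entries are within $\gamma/2$ of those of $\Delta_d$. Now define
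$$A(x^iy^j)=x^{i+1}y^j\quad(i<d-1),\qquad A(x^{d-1}y^j)=\eta\,y^{j+1}.$$
Then $A^{i+dj}1=\eta^jx^iy^j$ for $i<d$. So $A$ is nilpotent, $a_0=1$ is cyclic, and $\eta^{-1}A^d$ is multiplication by $y$. As $\eta\to0$ the map $A$ tends to multiplication by $x$, so any small $\eta>0$ will do.
\end{proof}

\section{The construction of dyadic systems in subquotients of $S$ and $GM$}\label{sec3}

Both $S$ and $GM$ are separable and reflexive \cite{S,GM}. By Proposition \ref{crit}, Theorems \ref{thm1} and \ref{thm2} follow from the next statement.

\begin{pro}\label{exist}
Every infinite dimensional subquotient of $S$ or of $GM$ has a dyadic system.
\end{pro}

We first collect what is needed from the definition of $GM$ in \cite{GM}. It involves a set $J=\{j_1<j_2<\cdots\}$ with $f(j_1)\ge256$ and $\log\log\log j_{i+1}\ge4j_i^2$, split into $K=\{j_1,j_3,\dots\}$ and $L=\{j_2,j_4,\dots\}$. The basis $(e_i)$ of $GM$ is normalized and bimonotone, and
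$$\|x\|=\|x\|_{\ell_\infty}\vee\sup_{n\ge2}\frac{[x]_n}{f(n)}\vee\sup_{z^*,E}|z^*(Ex)|.$$
Here $E$ is an interval and $z^*=f(k)^{-1/2}\sum_{i=1}^kz_i^*$, where $k\in K$ and the $z_i^*$ are successive functionals of norm at most one which obey a coding rule. The rule plays no part below.

For $n\in\N$ let $k(n)$ be the least element of $K$ with $k(n)\ge n$, and put
$$g(n)=\min\big\{f(n),\sqrt{f(k(n))}\big\}.$$
Then $g$ is non-decreasing and unbounded, and $g(2)=f(2)>\sqrt2$. Let $S_g$ be the space defined like $S$, with $g$ in place of $f$. Its basis is $1$-unconditional and $1$-subsymmetric. We write $\|\cdot\|_g$ and $[\cdot]^g_n$ for quantities computed in $S_g$.

Let $Z$ be one of $S$, $GM$ and $S_g$. For $n\ge2$ let $\|x\|_{(n)}$ be the supremum of $|z^*(x)|$ over all $z^*$ of norm at most one which are sums of at most $n$ successive functionals of norm at most $1/g(n)$. This is a seminorm. The three norm equations show that for $x\in c_{00}$
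\begin{equation}\label{forms}
\|x\|_{(n)}\le\min\Big\{\|x\|,\frac{[x]_n}{g(n)}\Big\},\qquad \|x\|=\|x\|_{\ell_\infty}\vee\max_{n\ge2}\|x\|_{(n)}.
\end{equation}
The maximum exists because $[x]_n\le\|x\|_{\ell_1}$. In $S_g$ we have $\|x\|_{(n)}=[x]_n^g/g(n)$. Finally, successive functionals on $Z$ of norm at most one satisfy
\begin{equation}\label{dual}
\|z_1^*+\dots+z_n^*\|\le f(n).
\end{equation}

We use four lemmas, whose proofs are given at the end of the section. The first two supply vectors which gain little from being cut into pieces.

\begin{lem}\label{flat}
Let $m\in L$ and $w_m=\frac{f(m)}m\sum_{i=1}^me_i$. Then $[w_m]^g_n\le f(m)/f(m/n)$ for $1\le n\le\sqrt m$.
\end{lem}

\begin{lem}\label{lift}
Let $X$ be $S$ or $GM$, and let $V/W$ be an infinite dimensional subquotient of $X$. For all $n,p\in\N$ and $\e>0$ there are $y\in X$ and $y^*\in X^*$, finitely supported beyond $p$, such that
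$$[y]_n\le24,\quad \|y^*\|\le1,\quad y^*(y)=1,\quad \dist(y,V)<\e,\quad\dist(y^*,W^\perp)<\e .$$
\end{lem}

The third records the result of applying (\ref{forms}) repeatedly.

\begin{lem}\label{subdiv}
Let $y\in c_{00}\subset Z$, $n\ge 1$, $M\ge2$ and $h\ge0$. There are a partition of $\N$ into intervals $E_1<\dots<E_l$, with $l\le nM^h$, and numbers $0<\gamma_q\le1$ such that
\begin{itemize}
\item[a)] $[y]_n\le\sum_q\gamma_q\|E_qy\|$;
\item[b)] for each $q$, either $\gamma_q\le g(2)^{-h}$, or $\|E_qy\|=\|E_qy\|_{\ell_\infty}$, or $\|E_qy\|=\|E_qy\|_{(m_q)}$ for some $m_q>M$;
\item[c)] $\sum_q\gamma_q\|F_qx\|_g\le[x]_n^g$ for all $x\in c_{00}$ and all successive intervals $F_1,\dots,F_l$.
\end{itemize}
\end{lem}

The fourth is a form of the estimate for rapidly increasing sequences in \cite{S,GM}, in which many vectors may share a scale.

\begin{lem}\label{subst}
Let $x=\sum_{j=1}^pa_je_j$ with $a_j>0$. Let $\{1,\dots,p\}$ be partitioned into sets $C_1,\dots,C_r$, called colours, such that
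\begin{equation}\label{colour}
\sum_{j\in C_i\cap E}a_j\le\theta\|Ex\|_g\qquad\text{for all $i$ and all intervals $E$.}
\end{equation}
For $\nu\ge2$ and $\e>0$ there is an $n_0\ge\nu$ with the following property. Suppose that $n_0<n_1<\dots<n_r$, and that $z_1,\dots,z_p$ are successive non-zero vectors in $Z$ with
\begin{equation}\label{rapid}
[z_j]_{n_{i-1}^2}\le1\quad\text{and}\quad\|z_j\|_{\ell_1}\le g(n_i)/g(n_0)\qquad(j\in C_i).
\end{equation}
Then $y=\sum_j a_jz_j$ satisfies
\begin{itemize}
\item[a)] $[y]_n\le(\theta+\e)[x]^g_n$ for $n\le\nu$;
\item[b)] $\|y\|_{(n)}\le\max_i\sum_{j\in C_i}a_j+\|x\|_{\ell_1}/g(\nu)$ for $n\ge\nu$.
\end{itemize}
\end{lem}

By a {\em tree} we now mean a finite ordered rooted tree. Its leaves are numbered $1,2,\dots$ from left to right. If the strict predecessors of a leaf $j$ have $m_1,\dots,m_h$ immediate successors, respectively, we put, as in \cite{AS},
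$$\alpha(j)=\prod_{i=1}^h\frac{f(m_i)}{m_i},\qquad\beta(j)=\prod_{i=1}^h\frac1{f(m_i)}.$$
Then $\sum_j\alpha(j)\beta(j)=1$. The {\em vector of the tree} is $\sum_j\alpha(j)e_j\in S_g$.

\begin{pro}\label{trees}
There are integers $2=\nu_0<\nu_1<\cdots$ and trees $\T_s$, $s\in\D$, with vectors $\xi_s$, such that the following holds with $N_t=(2\nu_t)^{2t}$. If $u\succeq s$ and $t=|s|$, then
\begin{itemize}
\item[a)] $\T_u$ is obtained by attaching trees to the leaves of $\T_s$;
\item[b)] the leaves of $\T_s$ are partitioned into classes $A$, each with at least $N_t$ elements, on which $\alpha$ and $\beta$ have constant values $\alpha_A$ and $\beta_A$, and $\sum_A\beta_Af(\#A)\le2\cdot2^{\rho(s)}$;
\item[c)] $\|\xi_u\|_g\le2$, $\|\xi_u\|_{\ell_\infty}\le2\cdot2^{-\rho(s)}$, and $[\xi_u]^g_n\le6\cdot2^{-\rho(s)}g(n)$ for $n\ge\nu_t$;
\item[d)] $\|\xi_s\|_{\ell_1}\le2^{-t-2}g(\nu_{t+1})$.
\end{itemize}
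\end{pro}

\begin{proof}
Fix $\e_t>0$ with $\prod_{t\ge0}(1+\e_t)^3\le2$. Choose $k_t$ so that for $k\ge k_t$ and $\iota\in\{0,1\}$ the number $r=\lceil2^\iota f(k)\rceil$ satisfies $r\le k$ and
\begin{equation}\label{kt}
\frac{f(r)}r\le\e_t,\qquad r\le(1+\e_t)2^\iota f(k),\qquad\Big\lceil\frac kr\Big\rceil\le(1+\e_t)2^{-\iota}\frac k{f(k)}.
\end{equation}
All classes of $\T_s$ will have at least $\max\{k_t,N_t\}$ elements, where $t=|s|$. We keep track of
$$v_s=\max_A\alpha_A\frac{\#A}{f(\#A)}\qquad\text{and}\qquad c_s=\sum_A\beta_Af(\#A).$$
Let $\T_\emptyset$ consist of a root and $m$ leaves forming one class, where $m\in L$ and $m\ge k_0$. Then $v_\emptyset=c_\emptyset=1$, and $\|\xi_\emptyset\|_g\le1$ by Lemma \ref{flat}.

Suppose that the trees with $|s|=t$ are defined. Choose $\nu_{t+1}>\nu_t$ so that d) holds for all of them. This fixes $N_{t+1}$. Let $s'$ be obtained by appending the digit $\iota$ to $s$. For each class $A$ of $\T_s$, with $k=\#A$, take $r=\lceil2^\iota f(k)\rceil$ new colours. Colour the elements of $A$ from left to right periodically, with period $r$.

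This colouring satisfies (\ref{colour}) for $x=\xi_s$ and $\theta=1+\e_t$. Indeed, suppose that an interval $E$ contains $q\ge1$ elements of $A$. Then $\|E\xi_s\|_g\ge\alpha_Aq/f(q)$, and each colour of $A$ occurs at most $\lceil q/r\rceil$ times in $E$. If $q\le r$, this number is $1\le q/f(q)$. If $q>r$, we use $r\ge f(q)$ and $q/f(q)\ge r/f(r)\ge1/\e_t$ to get
$$\Big\lceil\frac qr\Big\rceil\le\frac q{f(q)}+1\le(1+\e_t)\frac q{f(q)}.$$

List the colours of all classes as $C_1,C_2,\dots$. Take $n_0$ from Lemma \ref{subst}, with $\nu=\nu_{t+1}$ and $\e=\e_t$. Then choose $m_1,n_1,m_2,n_2,\dots$ in this order. Using Lemma \ref{flat}, take $m_i\in L$ so large that $m_i\ge\max\{k_{t+1},N_{t+1}\}$ and
$$f(m_i\#C_i)\le(1+\e_t)f(m_i),\qquad[w_{m_i}]^g_{n_{i-1}^2}\le1+\e_t .$$
Next take $n_i>n_{i-1}$ with $g(n_i)\ge f(m_i)g(n_0)$. Form $\T_{s'}$ by giving $m_i$ immediate successors to each leaf of colour $C_i$. The successors of the leaves of one colour form one class of $\T_{s'}$.

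If $C_i\subset A$, the new class has $m_i\#C_i$ elements, and on it $\alpha=\alpha_Af(m_i)/m_i$ and $\beta=\beta_A/f(m_i)$. So (\ref{kt}) gives
$$v_{s'}\le\max_i\sum_{j\in C_i}\alpha(j)\le(1+\e_t)2^{-\iota}v_s,\qquad c_{s'}\le(1+\e_t)^22^\iota c_s .$$
By induction these inequalities prove b). They also prove the bound on $\|\xi_u\|_{\ell_\infty}$, which is at most $v_u$.

The vector $\xi_{s'}$ arises from $\xi_s$ by replacing $e_j$, $j\in C_i$, with a copy of $w_{m_i}$. After division by $1+\e_t$ these copies satisfy (\ref{rapid}). Lemma \ref{subst} in $S_g$, together with d), yields
\begin{align}
[\xi_{s'}]^g_n&\le(1+\e_t)^3[\xi_s]^g_n&&(n\le\nu_{t+1}),\label{low}\\
[\xi_{s'}]^g_n/g(n)&\le(1+\e_t)^22^{-\iota}v_s+2^{-t-1}\le3\cdot2^{-\rho(s')}&&(n\ge\nu_{t+1}).\label{high}
\end{align}
Taking $n=1$ in (\ref{low}) gives $\|\xi_u\|_g\le2$, which also settles the last part of c) for $t=0$. Let $t\ge1$ and $n\ge\nu_t$. Let $t'$ be the largest integer with $t\le t'\le|u|$ and $\nu_{t'}\le n$. Apply (\ref{high}) to the initial segment of $u$ of length $t'$, and (\ref{low}) to each later step. This gives $[\xi_u]^g_n\le6\cdot2^{-\rho(s)}g(n)$.
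\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Let $X$ be $S$ or $GM$, and let $Y=V/W$ be the subquotient. Fix $u\in\D$. Give each leaf of $\T_u$ its own colour, so that (\ref{colour}) holds for $\xi_u$ with $\theta=1$. Take $n_0$ from Lemma \ref{subst}, with $\nu=\nu_{|u|+1}$ and $\e=1$. By Lemma \ref{lift} we can choose in turn pairs $(y_j,y_j^*)$, supported in successive intervals, and integers $n_j$, so that the vectors $y_j/24$ satisfy (\ref{rapid}). Summing over the leaves of $\T_u$, put
$$x_u=\sum_j\alpha(j)y_j,\qquad x_u^*=\sum_j\beta(j)y_j^* .$$
Then $x_u^*(x_u)=1$, and $\|x_u^*\|\le1$ by repeated use of (\ref{dual}). Put $C_0=288$. Lemma \ref{subst} and parts c) and d) of Proposition \ref{trees} give
\begin{equation}\label{xu}
\|x_u\|\le C_0,\qquad\|x_u\|_{(n)}\le C_02^{-\rho(s)}\quad\text{if $u\succeq s$ and $n\ge\nu_{|s|}$.}
\end{equation}
Here part a) of the lemma is used for $n\le\nu$, and part b) for $n>\nu$.

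Enumerate $\D$ as $u_1,u_2,\dots$ and carry out this construction with the pairs $(x_{u_k},x^*_{u_k})$ supported in successive intervals. At the same time we choose a biorthogonal system $\tilde x_u\in V$, $\tilde x_u^*\in W^\perp$ with
\begin{equation}\label{pert}
\|\tilde x_{u_k}-x_{u_k}\|+\|\tilde x^*_{u_k}-x^*_{u_k}\|\le2^{-k}.
\end{equation}
To do so, let $\Pi=\sum_{i<k}\tilde x^*_{u_i}\otimes\tilde x_{u_i}$. Lemma \ref{lift} allows us to make $x_{u_k}$ and $x_{u_k}^*$ as close as we like to some $x\in V$ and $x^*\in W^\perp$, and to place their supports as far out as we like. The basis is shrinking, so $\Pi x_{u_k}$ and $\Pi^*x^*_{u_k}$ are then as small as we like. Take $\tilde x_{u_k}=x-\Pi x$, and let $\tilde x^*_{u_k}$ be the multiple of $x^*-\Pi^*x^*$ which has value one on $\tilde x_{u_k}$.

Now let $t=|s|$, let $F$ consist of at most $N_t$ sequences $u\succeq s$, and let $|\theta_u|\le1$. By Proposition \ref{trees} a) and (\ref{dual}), for $u\in F$ we can write
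$$x_u^*=\sum_A\beta_A\sum_{j\in A}x^*_{u,j},$$
where $A$ runs over the classes of $\T_s$ and the $x^*_{u,j}$ are successive functionals of norm at most one. For a fixed $A$ there are at most $N_t\#A\le(\#A)^2$ pairs $(u,j)$. Hence
\begin{equation}\label{lower}
\Big\|\sum_{u\in F}\theta_ux_u^*\Big\|\le\sum_A\beta_Af\big((\#A)^2\big)\le4\cdot2^{\rho(s)}.
\end{equation}

Next apply Lemma \ref{subdiv} to $y=\sum_{u\in F}\theta_ux_u$, with $n=1$, $M=\nu_t$ and $h=2t$. Note that $g(2)^{-h}\le2^{-\rho(s)}$. Each $E_q$ cuts the supports of at most two of the $x_u$. Suppose that it contains the supports of $p_q$ of them. In each of the three cases of Lemma \ref{subdiv} b), the estimates (\ref{xu}) give $\gamma_q\|E_qy\|\le C_0(2+2^{-\rho(s)}p_q)$. Summing over $q$, we obtain
\begin{equation}\label{upper}
\Big\|\sum_{u\in F}\theta_ux_u\Big\|\le C_0\big(2\nu_t^{2t}+2^{-\rho(s)}N_t\big)\le3C_02^{-\rho(s)}N_t .
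\end{equation}
By (\ref{pert}), (\ref{lower}) and (\ref{upper}), the images of the $\tilde x_u$ in $Y$ and the functionals induced on $Y$ by the $\tilde x^*_u$ form a dyadic system, with $C=3C_0+1$.
\end{proof}

The four lemmas remain to be proved.

\begin{proof}[Proof of Lemma \ref{flat}]
We use a concave majorant, as in \cite{GM}. Let $\kappa$ be the largest element of $K$ below $m$. For $n\le m$, either $g(n)=f(n)$, or else $n\le\kappa$ and $g(n)\ge16$. Put $\tau=1/\log_2\kappa$ and
$$H(x)=\max\{x/f(x),\ x^{1-\tau}/4\}\qquad(x\ge1).$$
We claim that
\begin{equation}\label{H}
nH(x)/g(n)\le H(nx)\qquad(2\le n\le m,\ x\ge1).
\end{equation}

Suppose first that $g(n)=f(n)$. The term $x/f(x)$ is handled by submultiplicativity. The term $x^{1-\tau}/4$ is immediate if $n^\tau\le f(n)$. Otherwise $n^\tau>\sqrt2$, so $f(n)\ge1/(2\tau)$ and
$$f(nx)\le f(n)+\log_2x\le f(n)(1+2\log_2x^\tau)\le4x^\tau f(n).$$
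This says that $nx^{1-\tau}/(4f(n))\le nx/f(nx)$.

Suppose next that $n\le\kappa$ and $g(n)\ge16$. The term $x^{1-\tau}/4$ is handled by $n^\tau\le2$. For the term $x/f(x)$, use $f(nx)\le2f(x)$ if $x\ge n$. If $x<n$, then $(nx)^\tau\le4$, and so $nx/16\le(nx)^{1-\tau}/4$. This proves (\ref{H}).

Let $G$ be the least concave majorant of $H$ on $[1,\infty)$. By (\ref{H}), the function $g(n)G(nx)/n$ is a concave majorant of $H$, so (\ref{H}) also holds for $G$. It follows by induction that $\|\sum_{i\le l}e_i\|_g\le G(l)$ for $l\le m$. Indeed, $G\ge1$, and a splitting into $n\ge2$ non-empty intervals contributes at most $nG(l/n)/g(n)\le G(l)$.

Finally, $G(x_0)=x_0/f(x_0)$ for $x_0\ge\sqrt m$. To see this, note that $H(x)=x/f(x)$ for $x\ge2^\kappa$. The tangent to $x/f(x)$ at $x_0$ is increasing, and its value at zero is
$$x_0^2f'(x_0)/f(x_0)^2\ge x_0/f(x_0)^2\ge2^\kappa,$$
by the lacunarity of $J$. So this tangent majorizes $H$. By concavity we conclude that $[w_m]^g_n\le\frac{f(m)}m\,nG(m/n)=f(m)/f(m/n)$.
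\end{proof}

\begin{proof}[Proof of Lemma \ref{lift}]
Let $\pi\colon V\to Y=V/W$ be the quotient map. We use twice the following observation. If $(\eta_i)$ is weakly null in $Y$, then along a subsequence there are weakly null $\psi_i\in W^\perp\subset X^*$ with $\|\psi_i\|\le2$ and $\psi_i(\eta_i)-\|\eta_i\|\to0$. To get them, take norming functionals and subtract a weak limit.

Choose a normalized weakly null sequence $(\eta_i)$ in $Y$. By Ramsey's theorem we may assume that for each $N$ the norm $\|\eta_{i_1}+\dots+\eta_{i_N}\|$, where $i_1<\dots<i_N$, has a limit $\lambda(N)$ as $i_1\to\infty$. Along a sparse subsequence the $\psi_i$ are almost successive and almost biorthogonal to the $\eta_i$. So (\ref{dual}) gives $\lambda(N)\ge N/(2f(N))$. Hence $\lambda(nN)>\frac n2\lambda(N)$ for some $N$, since otherwise $\lambda(n^j)\le(n/2)^j$ for all $j$.

Put $\zeta_i=(\eta_{iN+1}+\dots+\eta_{iN+N})/\lambda(N)$, and lift these vectors to $V$ with norms tending to one. Pass to a weakly convergent subsequence and subtract the limit, which lies in $W$. After passing to a further subsequence, we have weakly null liftings $v_i\in V$ and successive vectors $b_i$ with $\|b_i\|\le3$ and $\|b_i-v_i\|\to0$. Let
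$$z_j=\frac1n\sum_{i=1}^nb_{jn+i},\qquad z_j'=\frac1n\sum_{i=1}^nv_{jn+i}.$$
Any $n$ successive intervals cut $n$ successive vectors into fewer than $2n$ non-zero pieces, so $[z_j]_n\le6$. Also $\|z_j-z_j'\|\to0$ and $\lim_j\|\pi z_j'\|>1/2$.

Apply the observation to $(\pi z_j')$. For large $j$ in the resulting subsequence we have $|\psi_j(z_j)|>1/2$. There is also a finite interval $E$ beyond $p$, containing the support of $z_j$, such that $\|\psi_j-E\psi_j\|<\e$. For $j$ large enough, $y^*=\frac12E\psi_j$ and $y=z_j/y^*(z_j)$ have the required properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{subdiv}]
Start with a partition of $\N$ into $n$ intervals at which $[y]_n$ is attained, and give each the coefficient one. Then perform $h$ rounds of the following operation on every interval $E$, with current coefficient $\gamma$. If $\|Ey\|$ equals $\|Ey\|_{\ell_\infty}$, or equals $\|Ey\|_{(m)}$ for some $m>M$, leave $E$ alone. Otherwise (\ref{forms}) gives $2\le m\le M$ and a partition of $E$ into intervals $E'_1,\dots,E'_m$ with $\|Ey\|\le\sum_i\|E'_iy\|/g(m)$. Replace $E$ by these intervals, each with coefficient $\gamma/g(m)$.

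The final partition satisfies a) and b). For c), merge the $F_q$ by undoing the subdivisions one at a time, using $[x]^g_m\le g(m)\|x\|_g$ at each step.
\end{proof}

\begin{proof}[Proof of Lemma \ref{subst}]
Choose $M\ge2$ and $h\ge1$ such that
$$\|x\|_{\ell_1}\big(2/g(M)+g(2)^{-h}\big)\le\e\|x\|_g,$$
and put $n_0=\nu M^h$.

For b), let $n\ge\nu$ and $j\in C_i$. If $n\le n_{i-1}$ or $n>n_i$, then (\ref{forms}) and (\ref{rapid}) give $\|z_j\|_{(n)}\le1/g(\nu)$. At most one colour remains, and for it we use $\|z_j\|_{(n)}\le1$.

For a), apply Lemma \ref{subdiv} to $y$. Then $l\le n_0$, so $\sum_q\|E_qz_j\|\le1$ for each $j$. We attach a colour $i(q)$ to each $q$, according to the three cases of Lemma \ref{subdiv} b).

The indices with $\gamma_q\le g(2)^{-h}$ contribute at most $g(2)^{-h}\|x\|_{\ell_1}$ to the sum $\sum_q\gamma_q\|E_qy\|$. For them $i(q)$ is arbitrary.

If $\|E_qy\|=\|E_qy\|_{\ell_\infty}$, then $\|E_qy\|\le a_j\|E_qz_j\|$ for some $j$. Let $i(q)$ be the colour of $j$.

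In the third case let $i(q)$ be the $i$ with $n_{i-1}<m_q\le n_i$, or any colour if there is no such $i$. Fix $j\in C_i$ and consider the indices $q$ of this case with $i(q)\ne i$. They satisfy $m_q\le n_{i-1}$ or $m_q>n_i$, and
\begin{align*}
\sum_{m_q\le n_{i-1}}\|E_qz_j\|_{(m_q)}&\le\frac{[z_j]_{ln_{i-1}}}{g(M)}\le\frac1{g(M)},\\
\sum_{m_q>n_i}\|E_qz_j\|_{(m_q)}&\le\frac{\|z_j\|_{\ell_1}}{g(n_i)}\le\frac1{g(M)}.
\end{align*}

Altogether we obtain
$$[y]_n\le\e\|x\|_g+\sum_q\gamma_q\sum_{j\in C_{i(q)}}a_j\|E_qz_j\|.$$
For each $j$ choose, among the $q$ with $E_qz_j\ne0$, an index $q(j)$ which maximizes $\gamma_q1_{C_{i(q)}}(j)$. The $z_j$ are successive, so $q(j)$ is non-decreasing in $j$, and the sets $F_q=\{j:q(j)=q\}$ are successive intervals. Since $\sum_q\|E_qz_j\|\le1$, the double sum is at most
$$\sum_q\gamma_q\sum_{j\in C_{i(q)}\cap F_q}a_j\le\theta\sum_q\gamma_q\|F_qx\|_g\le\theta[x]^g_n,$$
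by (\ref{colour}) and Lemma \ref{subdiv} c). As $\|x\|_g\le[x]_n^g$, this proves a).
\end{proof}

\begin{thebibliography}{ABKM}
\footnotesize

\bibitem[ABKM]{ABKM} C.~Ambrozie, J.~Bra\v ci\v c, B.~Kuzma and V.~M\"uller, {\em The commuting graph of bounded linear operators on a Hilbert space}, J. Funct. Anal. {\bf 264} (2013), 1068--1087.

\bibitem[AS]{AS} G.~Androulakis and Th.~Schlumprecht, {\em Strictly singular, non-compact operators exist on the space of Gowers and Maurey}, J. London Math. Soc. {\bf 64} (2001), 655--674; arXiv:math/0102008.

\bibitem[AH]{AH} S.A.~Argyros and R.G.~Haydon, {\em A hereditarily indecomposable $\mathcal L_\infty$-space that solves the scalar-plus-compact problem}, Acta Math. {\bf 206} (2011), 1--54.

\bibitem[AM]{AM} S.A.~Argyros and P.~Motakis, {\em A hereditarily indecomposable Banach space with rich spreading model structure}, arXiv:1206.1279.

\bibitem[B]{B} C.~Badea, {\em Quasinilpotent and quasidiagonal operators without invariant subspaces on real and complex Hilbert spaces}, arXiv:2612.11974.

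\bibitem[BS]{BS} K.~Beanland and F.~Sanacory, {\em Spreading models in the duals of Schlumprecht-type spaces}, arXiv:0910.4400.

\bibitem[F]{F} V.~Ferenczi, {\em Quotient hereditarily indecomposable Banach spaces}, Canad. J. Math. {\bf 51} (1999), 566--584.

\bibitem[G]{G} W.T.~Gowers, {\em A remark about the scalar-plus-compact problem}, Convex Geometric Analysis, MSRI Publ. {\bf 34}, Cambridge Univ. Press, 1999, 111--115.

\bibitem[GM]{GM} W.T.~Gowers and B.~Maurey, {\em The unconditional basic sequence problem}, J. Amer. Math. Soc. {\bf 6} (1993), 851--874.

\bibitem[HNRR]{HNRR} D.W.~Hadwin, E.A.~Nordgren, H.~Radjavi and P.~Rosenthal, {\em An operator not satisfying Lomonosov's hypothesis}, J. Funct. Anal. {\bf 38} (1980), 410--415.

\bibitem[KL]{KL} D.~Kutzarova and P.-K.~Lin, {\em Remarks about Schlumprecht space}, Proc. Amer. Math. Soc. {\bf 128} (2000), 2059--2068.

\bibitem[KMP]{KMP} D.~Kutzarova, A.~Manoussakis and A.~Pelczar-Barwacz, {\em Isomorphisms and strictly singular operators in mixed Tsirelson spaces}, arXiv:1107.2810.

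\bibitem[L]{L} V.I.~Lomonosov, {\em Invariant subspaces for the family of operators which commute with a completely continuous operator}, Funct. Anal. Appl. {\bf 7} (1973), 213--214.

\bibitem[MP1]{MP1} A.~Manoussakis and A.~Pelczar-Barwacz, {\em Strictly singular non-compact operators on a class of HI spaces}, arXiv:1203.0243.

\bibitem[MP2]{MP2} A.~Manoussakis and A.~Pelczar-Barwacz, {\em Small operator ideals on the Schlumprecht and Schreier spaces}, arXiv:2008.12362.

\bibitem[S]{S} Th.~Schlumprecht, {\em An arbitrarily distortable Banach space}, Israel J. Math. {\bf 76} (1991), 81--95.

\end{thebibliography}

\end{document}
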